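# Nonabelian Integrable Systems, the Painlevé Property, and Universal Lax Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a converse to the algebro-geometric integration of nonabelian ordinary differential equations. Suppose that the matrix solutions of such a system are meromorphic. Then one nonconstant solution in abelian functions forces a Lax pair over the free skew field with nonconstant spectrum. If the matrix systems are algebraically integrable, then a single Lax pair with spectral parameter, whose entries are quasideterminants, linearizes them in all large sizes.

## Introduction

Let $D_k$ be the free skew field on $x_1,\dots,x_g$, $g\ge2$, over a field $k\supset\mathbb C$, and put $D=D_{\mathbb C}$. A *nonabelian system* is a system
$$\dot x_i=f_i(x_1,\dots,x_g),\qquad f_i\in D,\tag{1}$$
that is, a derivation $\delta$ of $D$. Fix rational expressions for the $f_i$. Let $R_N$ be the set of $g$-tuples of $N\times N$ matrices on which they are defined, and let $X_N$ be the variety of conjugacy classes of irreducible tuples in $R_N$. Then $\delta$ is a vector field on both.

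**Definition 1.** System (1) has the *Painlevé property* if every solution with initial value in any $R_N$ extends meromorphically to $\mathbb C$.

An *invariant torus* of size $N$ is an abelian variety $T$ with a constant vector field $\xi$ whose trajectories are Zariski dense, together with an embedding of a dense open set $T^\circ\subset T$ in $X_N$ taking $\xi$ to $\delta$.

The system is *algebraically integrable in size $N$* if $X_N$ is birational to a fibration in abelian varieties on which $\delta$ is a constant vector field along each fiber. Passing to closures of trajectories, we assume that the generic fibers are invariant tori.

**Definition 2.** A *Lax pair with spectral parameter* is a pair of square matrices $L(z),M(z)$ over $D_{\mathbb C(z)}$ with
$$\delta L=[M,L].\tag{2}$$
The *spectral curve* $\Sigma$ of a tuple $U$ is the smooth complete model of the reduced curve $\det(\lambda-L(z,U))=0$. The generalized eigenspaces form a subbundle of a trivial bundle on $\Sigma$. The *eigenvector map* sends $U$ to the determinant of this subbundle in $\operatorname{Pic}\Sigma$.

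Etingof, Gelfand and Retakh [EGR] derive multisoliton solutions of nonabelian Toda and Langmuir equations from auxiliary linear problems. Krichever [Kr] derives theta-function solutions of the matrix Toda lattice from a spectral curve. In both cases the linear problem is known in advance. Here we show that it must exist. For a system with the Painlevé property we prove two statements.

* One invariant torus of positive dimension, in any one size, gives a solution of (2) over $D$ with nonconstant spectrum (Theorem 10).
* There is one Lax pair with spectral parameter whose eigenvector map is finite on the generic invariant torus, in every large size in which the system is algebraically integrable (Theorem 14).

No Hamiltonian structure or symmetries are assumed. The matrices $L$ and $M$ do not depend on $N$, and (2) holds in every complex associative algebra in which finitely many inverses exist.

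Lax pairs for particular commutative systems were obtained from the geometry of their tori in [AM] and [F]. Such constructions concern a fixed phase space and give no formula in noncommuting variables. Mikhailov and Sokolov [MS] define integrability of (1) by symmetries or first integrals. Lax pairs have then been found case by case, as in [WE] for Kontsevich's system. The need for a general theory is discussed in [BMMT, §4.4]. We know of no earlier general existence theorem.

*Remark.* Our linear problem is the variational equation along a direct sum of two solutions. One of them acts from the right, like the operator-valued constant in Marchenko's lemma [EGR]. The use of variational equations follows Ziglin and Morales–Ramis (see [Mo]). The Fourier–Mukai transform was applied to Krichever's construction by Nakayashiki [N] and Rothstein [R].

"General" means belonging to a dense Zariski open set. A complex point is *generic* if it is generic over a countable field of definition of everything chosen before it. Any two such points are conjugate under an automorphism of $\mathbb C$, so bounds on $N$ do not depend on their choice.

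## 1. The free skew field

We use the following facts from [C]. A square matrix over $k\langle x\rangle$ is *full* if it is invertible over $D_k$. The skew field $D_k$ is the direct limit of the rings $A=k\langle x\rangle\langle\ell^{-1}\rangle$ obtained by universally inverting a full matrix $\ell$ that is linear, i.e. has entries of degree at most one. We always take $A$ to contain the $f_i$, so that $\delta$ acts on it.

Any matrix over $A$ has the form $c_1\ell_1^{-1}c_2$, with $c_1,c_2$ constant and $\ell_1$ linear and invertible over $A$. In particular its entries are quasideterminants of linear matrices. For a finitely generated extension $k'/k$, the ring $k'\otimes D_k$ is a noetherian domain with skew field of fractions $D_{k'}$.

A full matrix is invertible at a general tuple of every large size [DM]. Thus finitely many identities over $D_k$ can be *specialized* to general tuples of all large sizes.

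Modules can be specialized too. Let $B$ be a finitely generated commutative $k$-algebra. Kernels, images and cokernels of maps of finitely generated $B\otimes D_k$-modules are computed by monic Gröbner bases and their syzygies. This takes finitely many divisions in $D_k$. Hence, for a suitable $A$, all these modules have models free over $A$, and their formation commutes with substitution of any tuple $W$ with $\det\ell(W)\ne0$.

**Lemma 1.** *Let $L\in\operatorname{Mat}_r(D_k)$. There are a monic $p\in k[\lambda]$ and an $L$-invariant decomposition $D_k^r=D'\oplus D''$ such that $p(L)$ vanishes on $D'$ and is invertible on $D''$. Moreover, at a generic tuple of large size all eigenvalues of $L''=L|_{D''}$ are transcendental over $k$.*

**Proof.** Choose $p$ with $\ker p(L)$ maximal, and take the kernel and image of $p(L)$. Then $q(L'')$ is invertible for every nonzero $q\in k[\lambda]$.

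Suppose $L''$ can be specialized in all sizes $\ge N_1$. An eigenvalue algebraic over $k$ persists on block diagonal tuples with blocks of sizes in $[N_1,2N_1)$. So it is a root of one polynomial $q$, independent of the size. But $q(L'')$ is invertible in large sizes. $\square$

**Lemma 2.** *Let $\ell=\ell_0+\sum\ell_ix_i$ be a full $r\times r$ matrix over $\mathbb C\langle x\rangle$. For $N>r^2+1$, every component of the hypersurface $\det\ell(W)=0$ in $\operatorname{Mat}_N^g$ is unirational.*

**Proof.** For a subspace $F\subset\mathbb C^r$ put $\ell F=\sum_{i\ge0}\ell_iF$. Fullness gives $\dim\ell F\ge\dim F$. If equality holds for a proper nonzero $F$, constant changes of bases make $\ell$ block triangular. So we may assume that the inequality is strict for such $F$.

Consider pairs $(W,[\psi])$ with $\ell(W)\psi=0$, $0\neq\psi\in\mathbb C^r\otimes\mathbb C^N$. Let $F$ be minimal with $\psi\in F\otimes\mathbb C^N$. For fixed $\psi$ the equations on $W$ are affine linear. They are either inconsistent or of rank $N\dim\ell F$. The vectors $\psi$ with given $\dim F$ depend on at most $N\dim F+r^2$ parameters.

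Hence the pairs with $F\ne\mathbb C^r$ give a set of $W$ of codimension at least two. The pairs with $F=\mathbb C^r$, if there are any, form an affine bundle over an open subset of a projective space. $\square$

## 2. Connections and their singularities

On a variety with a vector field $\partial$, a *connection* on a sheaf means an additive operator $\nabla$ with $\nabla(ea)=(\nabla e)a+e\,\partial a$. Maps commuting with connections are called *horizontal*.

**Lemma 3.** *Let $Y$ be a smooth variety with a vector field, and $Y^\circ$ an open set whose complement contains no trajectory.*

*i) A coherent sheaf with connection that is locally free on $Y^\circ$ is locally free. Horizontal maps between such bundles extend from $Y^\circ$ to $Y$, and short exact sequences stay exact.*

*ii) A bundle with connection on $Y^\circ$ extends to $Y$ if its horizontal sections, written in a rational frame, are meromorphic along trajectories in $Y$.*

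**Proof.** i) The loci where the rank of a sheaf with connection, or of a horizontal map, jumps are closed and invariant. Such a locus is empty if it misses $Y^\circ$.

A divisor $H$ in the complement is not invariant, so differentiation raises the order of a pole along $H$. A horizontal map therefore has no pole there. It extends over codimension two by normality.

ii) Let $u$ be a local equation of $H$ and $e_i$ a rational frame. Take a trajectory through a generic point of $H$. Orders along $H$ of the countably many sections $\nabla^j(u^me_i)$ can be read on this trajectory. There $\nabla=\Psi\circ\frac{d}{dt}\circ\Psi^{-1}$ with $\Psi$ meromorphic.

So for a fixed large $m$ these sections have bounded poles, and they span a $\nabla$-stable lattice at $H$. These lattices define a coherent extension with connection. Apply i). $\square$

Now let $Y$ be a smooth variety over $k$ with a vector field $\xi$, and $H$ a noninvariant prime divisor with local equation $u$. The $u$-adic valuation of $\mathcal O_{Y,H}\otimes D_k$ extends to $\Delta=D_{k(Y)}$. Denote it by $\nu$. Its residue skew field is $D_{k(H)}$.

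**Lemma 4.** *Let $\nabla$ be a connection on $\Delta^r$ along $\xi+\delta$. If its specializations in all large sizes $N$ have stable lattices at $H\times R_N$, then $\nabla$ has a stable lattice.*

**Proof.** Put $\theta=(u/\xi u)\nabla$. The ring of differential operators $\Delta[\theta]$ is simple, since commutation with $u$ lowers the order, and it is not artinian. Hence its modules of finite length are cyclic [MR, §5.7]. Choose a cyclic vector $c$ and write $\theta^rc=\sum_{i<r}(\theta^ic)a_i$.

Suppose that $q=\max_i\bigl(-\nu(a_i)/(r-i)\bigr)$ is positive. After adjoining a root of $u$, use the basis $u^{iq}\theta^ic$. The operator $u^q\theta$ preserves its span and reduces to a companion matrix with nonzero last column. This matrix is not nilpotent. It therefore has an invertible Fitting block, and its large specializations are not nilpotent either. In these specializations the powers of $\theta$ have unbounded poles, contrary to the hypothesis.

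Thus $\theta$ preserves a lattice. Let $\rho$ be its residue, a matrix over $D_{k(H)}$. Its specializations have integer eigenvalues, since the specialized connections have stable lattices. By Lemma 1, $\rho$ is annihilated by a polynomial with integer roots. The usual shearing along its generalized eigenspaces gives a $\theta$-stable lattice with $\rho$ nilpotent.

In the commutative case a $\theta$-stable lattice with nilpotent residue is unique. So the specializations of our lattice are the $\nabla$-stable ones, whose residue is zero. Hence $\rho=0$, and the lattice is $\nabla$-stable. $\square$

## 3. Homogeneous bundles

Let $T$ be an abelian variety of dimension $d$, with dual $\widehat T$. A bundle on $T$ is *homogeneous* if it is an iterated extension of line bundles from $\widehat T$. We call these line bundles its *labels*.

By [Mu], the Fourier–Mukai transform $\Phi$ identifies homogeneous bundles with sheaves of finite length on $\widehat T$, placed in degree $d$. We normalize it so that the support is the set of labels. The space of sections of the transform is the fiber of the bundle at the origin. Translation by $a\in T$ corresponds to tensoring with a line bundle $\mathcal P_a$ on $\widehat T$.

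In particular a homogeneous bundle is a direct sum of *blocks*, one for each label, and there are no nonzero maps between blocks with different labels. The equivalence also holds in families, and homogeneity is an open condition.

Let $\xi$ be a constant vector field on $T$ with Zariski dense trajectories. Let $H$ be a smooth variety with a vector field $\delta$, and $\mathcal F$ a bundle on $T\times H$ with a connection along $\xi+\delta$. For a trajectory $h(t)$, parallel transport identifies $\mathcal F_{h(t)}$ with the translate of $\mathcal F_{h(0)}$ by $t\xi$. So homogeneity and labels are preserved by the flow.

**Lemma 5.** *If $H$ is unirational, for example a point, then $\mathcal F_h$ is homogeneous for general $h$.*

**Proof.** Let $\mathcal H$ be a cohomology sheaf of $\Phi(\mathcal F)$. Shrink $H$ so that these sheaves are flat and commute with base change. For an ample bundle $\Theta$ on $\widehat T$ and $m\in\mathbb Z$, consider
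$$h\longmapsto\det\Phi^{-1}(\mathcal H_h\otimes\Theta^m)\in\operatorname{Pic}T.$$
This morphism is constant, because $H$ is unirational. Along a trajectory its value is translated by $t\xi$. So the value is invariant under all translations and has $c_1=0$.

On cohomology $\Phi^{-1}$ maps $H^{2d-2}(\widehat T)$ isomorphically onto $H^2(T)$. Hence $\operatorname{ch}_{d-1}(\mathcal H_h\otimes\Theta^m)=0$ for all $m$. The product of this class with $\Theta$ is the derivative of the Hilbert polynomial of $\mathcal H_h$. Thus every $\mathcal H_h$ has finite length. Since $\mathcal F_h$ is a sheaf, only the one in degree $d$ is nonzero. $\square$

**Lemma 6.** *Suppose that all $\mathcal F_h$ are homogeneous, with labels in an affine open set $\Omega\subset\widehat T$. Then $\mathcal O(\Omega)$ acts on $\mathcal F|_{0\times H}$, and this bundle has a connection along $\delta$ commuting with the action. The eigenvalues of $\kappa\in\mathcal O(\Omega)$ are its values at the labels. The construction is functorial for horizontal maps.*

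**Proof.** The bundle $\mathcal F|_{0\times H}$ is the direct image of the sheaf $R^d\Phi(\mathcal F)$ on $\Omega\times H$, which gives the action.

The Poincaré bundle $\mathcal P$ on $T\times\Omega$ has an $\mathcal O(\Omega)$-linear connection along $\xi$. Indeed, the obstruction lies in $H^1(T,\mathcal O)\otimes\mathcal O(\Omega)$ and vanishes at each point of $\Omega$. Fix such a connection. The product connection on $\mathcal F\otimes\mathcal P$ induces the required one on cohomology along $T$. $\square$

This proof does not use density of the trajectories. It applies equally to an abelian scheme over an affine base.

## 4. The variational equation along a torus

From now on (1) has the Painlevé property. We use the same letter for a tuple and for the space on which it acts. For tuples $V,W$ and $\eta\in Z(V,W):=\operatorname{Hom}_{\mathbb C}(V,W)^g$ put
$$W_\eta=\begin{pmatrix}W&\eta\\0&V\end{pmatrix}.$$
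This tuple solves (1) if and only if $V$ and $W$ do and $\eta$ satisfies a linear equation
$$\dot\eta_i=\sum_{j,m}a_{ijm}(W)\,\eta_j\,a'_{ijm}(V).\tag{3}$$
The rational expressions $a_{ijm},a'_{ijm}$ do not depend on the sizes.

Let $V$ have size $n$ and $W$ size $N$. Scalars in $GL_n$ act trivially on
$$\mathcal Z=Z(V,W)\otimes V,\qquad\mathcal E=V^*\otimes V,$$
so these are bundles on $X_n\times R_N$ and $X_n$. Equation (3) and the trivial connections on $V$ and $W$ give them connections. Conjugation by a constant matrix preserves solutions. Hence the map
$$b:W\otimes\mathcal E=\operatorname{Hom}_{\mathbb C}(V,W)\otimes V\longrightarrow\mathcal Z,\qquad c\otimes v\mapsto(W_ic-cV_i)_i\otimes v,$$
is horizontal.

We treat two situations together. In the first, $T$ is one invariant torus of positive dimension, and $G$ consists of one tuple $V$ with class in $T^\circ$. In the second, the system is algebraically integrable in size $n$ with tori of positive dimension, and $G$ is a dense affine open subset of $R_n$.

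In both cases we have an abelian scheme over $G$. Its fiber $T_V$ is the torus through $V$, with the class of $V$ as origin. The base $G$ is a space of parameters, on which $\delta$ acts trivially. After shrinking $G$, no $T_V\setminus T_V^\circ$ contains a trajectory. Indeed, the largest closed invariant subset of the boundary misses the generic fiber, and the family is proper.

**Proposition 7.** *The bundles $\mathcal Z,\mathcal E$ and the map $b$ extend, with their connections, to $T_V\times R_N$, in a family over $G$. An extension of a tuple $U$ by a tuple $W$ gives an exact sequence of bundles on $T_V$,*
$$0\to\mathcal Z_W\to\mathcal Z_{W_\eta}\to\mathcal Z_U\to0.$$
*For generic $V$, the bundle $\mathcal E$ is homogeneous, and so is $\mathcal Z_W$ for general $W$ of any size.*

**Proof.** Along a trajectory, the coordinates of a horizontal section in a rational frame are rational functions of the entries of a block triangular solution of (1). These are meromorphic. Apply Lemmas 3 and 5. $\square$

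The next proposition shows that these bundles are given by one formula for all $N$.

**Proposition 8.** *After shrinking $G$, there are an affine open subset $\Omega$ of the dual abelian scheme and a full linear matrix $\ell$ over $\mathcal O(G)\langle x\rangle$ with the following properties.*

*i) The labels of $\mathcal Z_W$ on $T_V$ lie in $\Omega$ for generic $V$ and generic $W$ of every size.*

*ii) If $\det\ell(V,W)\ne0$, then $\mathcal Z_W$ is homogeneous on $T_V$, with labels in $\Omega$.*

*iii) On this set the action of $\kappa\in\mathcal O(\Omega)$ and the connection of Lemma 6 are $L$ and $\delta-M$, where $L,M$ are matrices of size $r=gn^2$ over $\mathcal O(G)\langle x\rangle\langle\ell^{-1}\rangle$ satisfying (2).*

**Proof.** Work with the generic fiber $T$ over $k=\mathbb C(G)$. Take $T^\circ$ affine, containing the origin, with $\mathcal E$ trivial on it. By (3), $\mathcal Z$ is there the specialization of a free $\mathcal O(T^\circ)\otimes D_k$-module of rank $r$ with connection.

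By Proposition 7 and Lemma 4, this module has a stable lattice at each boundary divisor. Its sections lying in these lattices have bounded poles. So they form a coherent sheaf $\mathcal Z_D$ of $\mathcal O_T\otimes D_k$-modules with connection. By Lemma 3 i), its specializations are the bundles $\mathcal Z$.

Resolve $\mathcal Z_D$ by finite sums of sheaves $\mathcal O(-m)\otimes D_k$, $m>0$. A finite part of the resolution computes the sheaves $R^i\Phi(\mathcal Z_D)$. By Section 1 they commute with specialization and have models that are free over a suitable $A$ on the members of a finite affine cover. Proposition 7 then shows that they vanish for $i\ne d$.

Let $\Omega$ be the complement of a hyperplane section of $\widehat T$ missing the labels of generic tuples of all sizes. The restriction of $R^d\Phi(\mathcal Z_D)$ to this section has zero specializations, so it is zero. After enlarging $\ell$, this gives i) and ii).

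By Fourier–Mukai inversion, the sections of $R^d\Phi(\mathcal Z_D)$ form the fiber $D_k^r$ of $\mathcal Z_D$ at the origin. The proof of Lemma 6 gives on this space an action of $\mathcal O(\Omega)$ and a connection commuting with it. This is iii). All the data extend over a dense open subset of $G$. $\square$

We fix $\kappa$ so general that, for generic $V$ and in every size, it is nonconstant on each label that is a nonconstant function of $W$. These are countably many conditions. The matrix $L(V,W)$ is defined by Lemma 6 whenever $\mathcal Z_W$ is homogeneous with labels in $\Omega$, even if $\det\ell(V,W)=0$.

## 5. A Lax pair from one torus

**Proposition 9.** *Let $V\in G$ be generic, $T=T_V$, and $N$ large.*

*i) The set of $W\in R_N$ for which $\mathcal Z_W$ is not homogeneous has codimension at least two.*

*ii) Let $n$ divide $N$, and let $S\subset T$ be a nonzero abelian subvariety. Then some label of $\mathcal Z_W$, restricted to $S$, is a nonconstant function of $W$.*

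**Proof.** i) This set is closed and invariant, and it lies in $\det\ell=0$. A divisorial component would be invariant, and unirational by Lemma 2. Lemma 5, applied to its smooth locus, gives a contradiction.

ii) Let $R'$ be the complement of the set in i). Suppose the restricted labels are constant on $R'$. Then the transforms of $\mathcal Z$ and $W\otimes\mathcal E$ are supported over a finite subscheme of $\widehat S$.

For $a\in S$, the bundle $\mathcal P_a$ is pulled back from $\widehat S$, and so is trivial over this subscheme. A trivialization identifies the map $b$, with its source and target, with its translate by $a$ over $T\times R'$. By i), this identification extends to $T\times R_N$. Therefore $\dim\ker b$ is the same at $(0,W)$ and $(a,W)$ for every $W$.

Take $W=V^{\oplus N/n}$. At the origin $b$ has a kernel, since there are intertwiners from $V$ to $W$. A general $a\in S$ is the class of an irreducible tuple not conjugate to $V$, so $b$ is injective at $(a,W)$. This is a contradiction. $\square$

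**Theorem 10.** *Suppose that (1) has the Painlevé property and an invariant torus of positive dimension, of size $n$. Then there are $L,M\in\operatorname{Mat}_{gn^2}(D)$ satisfying (2), and $c>0$, such that for all large $N$ at least $cN$ of the first integrals $\operatorname{tr}L^j$ are algebraically independent on $R_N$.*

**Proof.** Take $L,M$ from Proposition 8. By Proposition 9 ii) with $S=T$, the matrix $L$ has a nonconstant eigenvalue in some size $N_1$. Consider block diagonal tuples with blocks of size $N_1$ and one further block of bounded size. On them $N/N_1-O(1)$ eigenvalues vary independently. $\square$

## 6. The spectral parameter

For every size $n$ in which the system is algebraically integrable with tori of positive dimension, fix the data of Section 4. Apply Lemma 1 to $L$ over $\mathbb C(G)$. Shrink $G$ and enlarge $\ell$ so that $p$ has regular coefficients and the decomposition, with the inverse of $p(L'')$, is defined wherever $\det\ell\neq0$.

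We may also assume that for every $V\in G$ the polynomial $\det\ell(V,\cdot)$ is nonzero in all large sizes. By taking direct sums, it is enough to arrange this in two consecutive sizes.

Call an eigenvalue of $L(V,W)$ *fixed* if it is a root of $p(V,\lambda)$, and *moving* otherwise. For generic $V$ and generic large $W$, the moving eigenvalues are exactly those that depend on $W$. Since $b$ is then injective, the labels of $\mathcal E$ give fixed eigenvalues.

For $W$ of large size $N$, call $(V,W)$ *regular* if $L(V,W)$ is defined and has the generic number $N\dim D''$ of moving eigenvalues. This condition is open. It is preserved by the flow of $W$ and by direct sums, and for each $V\in G$ it holds for general $W$. At regular pairs the spectral projector $e(V,W)$ for the moving eigenvalues is a regular function.

A *line* $\gamma$ is a family $V(z)=V_0+zV_1$ of tuples of one of these sizes, with $V_0$ generic. We use only those $z$ for which $V(z)\in G$. Substituting $V(z)$ in $L,M$ gives a Lax pair with spectral parameter. We write $L(z,W)$ for $L(V(z),W)$, and similarly for $M$ and $e$.

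To prove that finitely many lines suffice for all sizes, we measure how much of equation (3) a line detects. Let $W$ be large and $U$ of any size. Call $(U,W)$ *admissible* for $\gamma$ if, for general $z$:

* the pair $(V(z),W)$ is regular and $L(z,U)$ is defined;
* no moving eigenvalue of $L(z,W)$ is an eigenvalue of $L(z,U)$.

For $\eta\in Z(U,W)$ the matrix $L(z,W_\eta)$ is block triangular. Its off-diagonal block is regular and homogeneous of degree one in $\eta$, hence linear. Its spectral projector for the moving eigenvalues of $L(z,W)$ has the form
$$\Pi=\begin{pmatrix}e(z,W)&s(z,\eta)\\0&0\end{pmatrix},\tag{4}$$
with $s$ linear in $\eta$ and rational in $z$.

Let $K_\gamma(U,W)\subset Z(U,W)$ consist of those $\eta$ for which $s(z,\eta)$ has no pole at any $z$ where $(V(z),W)$ is regular. For a finite set $\Gamma$ of lines put $K_\Gamma=\bigcap_{\gamma\in\Gamma}K_\gamma$.

**Lemma 11.** *There are a finite set of lines $\Gamma$ and an integer $\alpha$ such that*
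$$\operatorname{codim}K_{\Gamma'}(U,W)\le\alpha\,\dim U\,\dim W$$
*for every finite set of lines $\Gamma'$ and every pair admissible for it. Equality holds for $\Gamma'=\Gamma$ and generic $U,W$ of all large sizes.*

**Proof.** Fix a finite set of lines. We establish three properties of the codimension.

*It is lower semicontinuous on the open set of admissible pairs.* At a given pair, surround each relevant pole $z_0$ by a small circle. Finitely many integrals $\oint(z-z_0)^js(z,\eta)\,dz$, $j\ge0$, cut out $K$. They are holomorphic in $(U,W)$, and they vanish on $K$ at nearby pairs.

*Its generic value in sizes $(m,N)$ is divisible by $mN$.* The argument is Amitsur's, as in the regularity lemma of [IQS]. On a dense open set, $K$ is a $GL_m\times GL_N$-equivariant subbundle of $Z$. The endomorphisms of $Z$ with image in $K$ form an equivariant bundle of right ideals.

Twist this bundle by symbol algebras $\Delta_1,\Delta_2$ of degrees $m,N$ in four independent variables. The twisted base is a dense open subset of the affine space $\Delta_1^g\times\Delta_2^g$, so it has a rational point. There we obtain a right ideal of $\operatorname{Mat}_g(\Delta_1^{\rm op}\otimes\Delta_2)$ of dimension $gmN\dim K$. The algebra $\Delta_1^{\rm op}\otimes\Delta_2$ is the ring of fractions of a quantum torus, hence a division algebra. So this dimension is divisible by $g(mN)^2$, and $mN$ divides $\dim K$.

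It follows that the ratio $\operatorname{codim}K/(\dim U\dim W)$ attains a maximum over admissible pairs, and that the maximum is an integer between $0$ and $g$.

*The generic ratio equals this maximum in all large sizes.* Let $(U,W)$ attain the maximum. Consider $(U^{\oplus i}\oplus U',\,W^{\oplus j}\oplus W')$, with $U',W'$ general of large but bounded sizes. This pair is admissible, and the finitely many poles that matter for $(U,W)$ are regular for $W'$. So its codimension is at least $ij\operatorname{codim}K(U,W)$. By semicontinuity the generic ratio tends to the maximum as both sizes grow. Being an integer, it eventually equals the maximum.

Now choose $\Gamma$ for which the maximum is as large as possible, and call it $\alpha$. $\square$

**Lemma 12.** *Let $U\in G$ be generic, and let $\gamma$ be a line in a generic direction with $V(0)=U$. For generic large $W$, the pair $(U,W)$ is admissible for $\gamma$, and $e(U,W)$ annihilates $K_\gamma(U,W)\otimes U$.*

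**Proof.** For generic $z$ the pair $(V(z),U)$ is generic, so $L(z,U)$ is defined. The moving eigenvalues of $L(z,W)$ depend on $W$, which gives admissibility.

Consider $b$ at the origin of $T_{V(z)}$ for the tuple $W_\eta$. The labels of $\mathcal E$ give fixed eigenvalues, so $\Pi b=0$ for general $z$. If $\eta\in K_\gamma$, then $\Pi$ is regular at $z=0$, and the identity holds there too.

Let $c:U\to W\oplus U$ be the inclusion. At $z=0$ we have $b(c\otimes u)=\eta\otimes u\in Z(U,W)\otimes U$. By (4), $e(U,W)(\eta\otimes u)=0$. $\square$

## 7. Multiple eigenvalues

The eigenvector map uses only determinants of generalized eigenspaces. We need to know that no information cancels in these determinants.

A *torsion module* is the cokernel of a full matrix over $\mathbb C\langle x\rangle$. Torsion modules form an abelian category of finite length [C, §3.2]. Its simple objects have endomorphism ring $\mathbb C$, since this ring is a division algebra of countable dimension. Write $\mathcal S(U)$ for the cokernel of the matrix of $\mathcal S$ evaluated at $U$. We use two known results.

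(a) For simple $\mathcal S$ and large $N$, the determinant of its matrix is an irreducible polynomial on $\operatorname{Mat}_N^g$. Nonisomorphic simple modules give different hypersurfaces [HKV]. In particular $\dim\mathcal S(U)=1$ at a general point of the hypersurface.

(b) Let $A$ be obtained by universally inverting the matrices of some simple torsion modules. Then $-\otimes A$ is exact on torsion modules and fully faithful on the remaining simple ones [S, §§2–3].

**Lemma 13.** *Let $A$ be as in (b), obtained by inverting finitely many matrices and containing the $f_i$. Let $Q,M$ be square matrices over $A$, with $Q$ invertible over $D$ and $\delta Q=[M,Q]$. Let $N$ be large, and consider the generic point $U$ of a component of $\det Q=0$.*

*Then the generalized kernel of $Q(U)$, with the connection $\delta-M$, has a $GL_N$-equivariant horizontal flag. Its quotients are copies of one line, with connections that differ by complex constants.*

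**Proof.** The right module $\mathcal Q=\operatorname{coker}Q$ has the connection $\nabla=\delta-M$. By Section 1 it is induced from a torsion module. By (b) it is filtered by modules having only scalar endomorphisms, with no maps between nonisomorphic ones. Modules so filtered form an abelian category of finite length, whose simple objects are these factors.

Let $\mathcal S\subset\mathcal Q$ be simple. Put $\mathcal Q_j=\mathcal S+\nabla\mathcal S+\dots+\nabla^j\mathcal S$ and $\mathcal Q_{-1}=0$. The map $\nabla^j:\mathcal S\to\mathcal Q/\mathcal Q_{j-1}$ is $A$-linear, so it is injective or zero. Let $m$ be the first index for which it is zero, and define $\pi:\mathcal S\to\mathcal S$ by
$$\nabla^mv\equiv\nabla^{m-1}\pi(v)\pmod{\mathcal Q_{m-2}}.$$
The Leibniz rule gives $\pi(va)=\pi(v)a+mv\,\delta a$. Thus $\pi/m$ is a connection on $\mathcal S$.

The two connections define a linear operator on the finite-dimensional space $\operatorname{Hom}_A(\mathcal S,\mathcal Q)$. The image of an eigenvector is a $\nabla$-stable simple subobject. By induction $\mathcal Q$ has a $\nabla$-stable composition series. Two connections on one simple object differ by an endomorphism, that is, by a constant.

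Evaluate at $U$. By (a), only one isomorphism class of factors survives, and it gives a line. This proves the assertion for $\operatorname{coker}Q(U)$. The powers of $Q(U)$ filter the generalized kernel by horizontal quotients of this cokernel. $\square$

## 8. Linearization in all large sizes

**Theorem 14.** *Suppose that (1) has the Painlevé property. There are a Lax pair $L(z),M(z)$ over $D_{\mathbb C(z)}$ and a number $N_0$ with the following property. In every size $N\ge N_0$ in which (1) is algebraically integrable, the eigenvector map of a generic invariant torus $T$ extends to a morphism $T\to\operatorname{Pic}\Sigma$ with finite fibers.*

*Thus $T$ is isogenous to an abelian subvariety of the Jacobian of the spectral curve, and the flow becomes a straight-line motion on this Jacobian.*

**Proof.** Take $\Gamma$ from Lemma 11, and form the direct sum of the Lax pairs of its lines. Add generic constants to the summands of $L$, so that their spectral curves have no common components in any size. If $\Gamma$ is empty, take $L=M=0$.

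Let $U$ be generic of large size $N$, and $T=T_U$. The eigenvector map is a rational map from $T$ to a component of $\operatorname{Pic}\Sigma$, so it is a homomorphism up to translation. Let $S$ be the identity component of the kernel. Suppose that $S\ne0$.

Choose a line $\gamma'$ through $U$ as in Lemma 12. Let $k_0\subset\mathbb C$ be a countable algebraically closed field over which all data chosen so far, including $U$ and $\gamma'$, are defined. Call a point of $\widehat T$ *constant on $S$* if its restriction to $S$ is defined over $k_0$.

In Steps 1–3 we work with one line $\gamma\in\Gamma$.

*Step 1. The Lax matrix acts on a homogeneous bundle on $T$.*

Consider the pairs $(z,U')$ for which $\mathcal Z_{U'}$ is not homogeneous on $T_{V(z)}$. They form a set of codimension at least two. For components dominating the $z$-line this is Proposition 9 i), and for the others it follows from the choice of $G$. Since $U$ is generic, $\mathcal Z_U$ is therefore homogeneous on $T_{V(z)}$ for every $z$ with $V(z)\in G$.

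As in Proposition 7, the bundle $Z(V,U')\otimes V\otimes U'^*$ extends with its connection to $T_{V(z)}\times T$, in a family over $z$. Homogeneity along the first factor is an open invariant condition on $U'\in T$. So it holds everywhere, with labels independent of $U'$.

Apply Lemma 6, with any affine open set containing these labels. We obtain bundles $\mathcal M_z$ on $T$ that form a family with connection near any given $z$. They are homogeneous by Lemma 5. On $T^\circ$ we have $\mathcal M_z=U'^{\,r}\otimes U'^*$. Where $L(z,U)$ is defined, $L$ acts on $\mathcal M_z$ and splits it into generalized eigenbundles $\mathcal M_{z,\lambda}$.

*Step 2. If $z\notin k_0$ and $\lambda$ is moving, all labels of $\mathcal M_{z,\lambda}$ are constant on $S$.*

On $T^\circ$, the line $\det\mathcal M_{z,\lambda}$ is the $N$-th power of the determinant of the generalized eigenspace of $L(z,U')$, times a power of $\det U'^*$. Two extensions to $\Sigma\times T$ of a line bundle on a product of open sets differ, on each component, by bundles pulled back from the factors.

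Hence the map $(z,\lambda)\mapsto\det\mathcal M_{z,\lambda}\in\widehat T$ is dual, up to translation, to $N$ times the eigenvector map. Its composition with $\widehat T\to\widehat S$ is therefore constant on each component of $\Sigma$. So the sum of the labels is constant on $S$.

Now consider their differences. Since $\lambda$ is moving, $(z,\lambda)$ is a generic point of the plane over the field of definition of $\gamma$. The tuple $U$ is then a generic point of a component of $\det(\lambda-L(z,\cdot))=0$. Apply Lemma 13 to $Q=\lambda-L(z)$, inverting the simple factors of $\ell$.

Tensor the resulting flag with $U'^*$. By Lemma 3 it extends to a flag of subbundles of $\mathcal M_{z,\lambda}$. Adding a constant to a connection does not change its stable lattices. So all quotients of the flag are isomorphic to one homogeneous bundle.

On an open set this bundle is a line tensored with $U'^*$. Its bundle of endomorphisms is therefore $\mathcal E$, again by Lemma 3. Thus the differences of the labels of $\mathcal M_{z,\lambda}$ are labels of $\mathcal E$, which are defined over $k_0$. Together with the statement about the sum, this proves Step 2.

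*Step 3. Let $W$ be large and generic over $k_0$. Let $\mathcal B$ be a block of the bundle $\mathcal Z_W$ on $T$ whose label is not constant on $S$. Then the fiber $\mathcal B_U$ lies in $K_\gamma(U,W)\otimes U$.*

Let $z_0$ be a pole of $s$ at which $(V(z_0),W)$ is regular. Let $H$ be a smooth neighborhood of $W$ in the Zariski closure of its trajectory. For $U'\in T^\circ$ and $W'\in H$, the labels on $T_{V(z)}$ are those of $U$ and $W$. So the polar part $\sigma$ of $s$ at $z_0$ is a regular function of $(U',W',\eta)$. It is linear in $\eta$ and has bounded order.

Apply Lemma 6 with an affine set containing the labels of both $U$ and $W$ at $z_0$. We get a block triangular connection matrix $M(z,W'_\eta)$ that is regular at $z_0$. The projector (4) is horizontal. The off-diagonal block of the equation $\dot\Pi=[M,\Pi]$ reads
$$\dot s=M(z,W')s-sM(z,U')-eM_{12}.$$
The last term is regular at $z_0$. Therefore $\sigma$, tensored with $U'$, is a horizontal map on $T^\circ\times H$. It takes $\mathcal Z$ to the bundle of polar parts of maps $\mathcal M_z\to W'^{\,r}$.

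By Lemma 3 this map extends to $T\times H$. Restricting to $W'=W$, we get a map of bundles on $T$ from $\mathcal Z_W$ to an iterated extension of copies of $\mathcal M_{z_0}^*$. There are two cases.

If $z_0\in k_0$, all labels of the target are defined over $k_0$.

If $z_0\notin k_0$, then $L(z,U)$ is defined at $z_0$. The equation $[L,\Pi]=0$ gives $L(z,W)\sigma=\sigma L(z,U')$ modulo regular terms. Also $\sigma=e\sigma$, and $p(L)$ is invertible on the image of $e$. So $\sigma$ vanishes on the eigenspaces of the fixed eigenvalues. Only the $\mathcal M_{z_0,\lambda}^*$ with moving $\lambda$ occur in the target, and their labels are constant on $S$ by Step 2.

In both cases the map vanishes on $\mathcal B$. This holds at each pole $z_0$, which proves Step 3.

*Step 4. The contradiction.*

By Proposition 9 ii), a block $\mathcal B$ as in Step 3 exists when the size of $W$ is a large multiple of $N$. Step 3 gives $\mathcal B_U\subset K_\Gamma(U,W)\otimes U$.

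The pair $(U,W)$ is generic with respect to $\Gamma$ and admissible for $\Gamma\cup\{\gamma'\}$. By Lemma 11, adding $\gamma'$ cannot increase the codimension. Hence $K_\Gamma(U,W)\subset K_{\gamma'}(U,W)$, and by Lemma 12 the projector $e(U,W)$ annihilates $\mathcal B_U$.

But the label of $\mathcal B$ depends on $W$. Its eigenvalue is therefore moving, and $e(U,W)$ is the identity on $\mathcal B_U\ne0$. Hence $S=0$. $\square$

*Remark.* By Poincaré's reducibility theorem, $T$ is also a quotient of the Jacobian of $\Sigma$. So the traces of words in a generic solution are rational expressions in theta functions of the spectral curve.

## 9. Example and remarks

The hypotheses hold for the nonabelian top
$$\dot x=[y,x^2],\qquad\dot y=0.$$
Its solution with initial value $(x_0,y_0)$ comes from the Birkhoff factorization of $\exp\bigl(tz^{-1}(x_0+zy_0)^2\bigr)$. By the analytic Fredholm theorem this is meromorphic in $t$. Algebraic integrability in every size follows from [B]. The periodic Langmuir lattice of [EGR] is a block cyclic reduction of this system [MS], so it has the Painlevé property too. Theorems 10 and 14 show that Lax pairs for such systems can be recovered from the behavior of their solutions.

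*Remark.* It is enough to check the Painlevé property for the general solution. Suppose the flow is meromorphic on $\mathbb C\times R'$, with $R'$ a dense Zariski open subset of $R_N$. It is holomorphic near $\{0\}\times R_N$, so Levi's extension theorem makes it meromorphic on $\mathbb C\times R_N$.

*Remark.* The Lax pair of Theorem 14 is rational in $z$ and need not be the smallest one. The proof gives no bound on its size or on $N_0$. It uses compactness of the tori, so it does not cover flows on generalized Jacobians with a nontrivial affine part.

## References

[AM] Adler, M., and van Moerbeke, P., The Kowalewski and Hénon–Heiles motions as Manakov geodesic flows on SO(4) – a two-dimensional family of Lax pairs, *Comm. Math. Phys.* **113** (1988), 659–700.

[B] Beauville, A., Jacobiennes des courbes spectrales et systèmes hamiltoniens complètement intégrables, *Acta Math.* **164** (1990), 211–235.

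[BMMT] Bolsinov, A., Matveev, V., Miranda, E., and Tabachnikov, S., Open problems, questions, and challenges in finite-dimensional integrable systems, arXiv:1804.03737.

[C] Cohn, P. M., *Free Ideal Rings and Localization in General Rings*, Cambridge Univ. Press, 2006.

[DM] Derksen, H., and Makam, V., Polynomial degree bounds for matrix semi-invariants, *Adv. Math.* **310** (2017), 44–63.

[EGR] Etingof, P., Gelfand, I., and Retakh, V., Nonabelian integrable systems, quasideterminants, and Marchenko lemma, *Math. Res. Lett.* **5** (1998), 1–12.

[F] Fairbanks, L. D., Lax equation representation of certain completely integrable systems, *Compositio Math.* **68** (1988), 31–40.

[HKV] Helton, J. W., Klep, I., and Volčič, J., Factorization of noncommutative polynomials and Nullstellensätze for the free algebra, *Int. Math. Res. Not.* (2022), arXiv:1907.04328.

[IQS] Ivanyos, G., Qiao, Y., and Subrahmanyam, K. V., Non-commutative Edmonds' problem and matrix semi-invariants, *Comput. Complexity* **26** (2017), 717–763.

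[Kr] Krichever, I. M., The periodic non-abelian Toda chain and its two-dimensional generalization, *Russ. Math. Surv.* **36**:2 (1981), 82–89.

[MR] McConnell, J. C., and Robson, J. C., *Noncommutative Noetherian Rings*, Amer. Math. Soc., 2001.

[MS] Mikhailov, A. V., and Sokolov, V. V., Integrable ODEs on associative algebras, *Comm. Math. Phys.* **211** (2000), 231–251.

[Mo] Morales-Ruiz, J. J., *Differential Galois Theory and Non-Integrability of Hamiltonian Systems*, Birkhäuser, 1999.

[Mu] Mukai, S., Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves, *Nagoya Math. J.* **81** (1981), 153–175.

[N] Nakayashiki, A., Structure of Baker–Akhiezer modules of principally polarized abelian varieties, commuting partial differential operators and associated integrable systems, *Duke Math. J.* **62** (1991), 315–358.

[R] Rothstein, M., Sheaves with connection on abelian varieties, *Duke Math. J.* **84** (1996), 565–598.

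[S] Schofield, A., Universal localisations of hereditary rings, arXiv:0708.0257.

[WE] Wolf, T., and Efimovskaya, O., On integrability of the Kontsevich non-abelian ODE system, arXiv:1108.4208.
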